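\documentclass[pra,aps,onecolumn]{revtex4}
\usepackage{amsmath,amssymb,bm}
\begin{document}

\title{Orbital excitations drive a first-order transition and measure the entanglement in an entangled Bose-Einstein condensate}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Two species of pseudospin-$\frac12$ Bose gases with spin exchange behave, in the single orbital mode approximation, as two giant spins that are maximally entangled at a transition point. We analyze this transition in the full many-body Hamiltonian, for $N$ atoms of each species in the mean-field limit. The intraspecies scattering of equal and opposite spins is allowed to differ. We prove that the zero-point energy of the orbital excitations then makes the transition first order. The ground state switches within a window of width $e^{-b\sqrt N}$, and the level spacing on either side is of order $N^{-1/2}$. The orbital frequencies jump by a finite amount. The density response consists of two sets of lines with weights $1-\lambda_z$ and $\lambda_z$, where $\lambda_z$ is the longitudinal correlation of the collective spins. The interspecies entanglement entropy is $\frac14(3-\lambda_z)\ln N+O(1)$. The orbital spectrum therefore determines the entanglement to leading order.
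\end{abstract}

\maketitle

\section{Introduction}

Collective modes are among the most accessible properties of a Bose-Einstein condensate, while entanglement between its components is hard to observe. It is natural to ask whether the former can reveal the latter. A simple setting is a mixture of two species of pseudospin-$\frac12$ atoms with interspecies spin exchange. If all atoms stay in the lowest orbital, the mixture reduces to two giant spins with anisotropic Heisenberg coupling. For $N$ atoms of each species, the ground state at the isotropic point is a singlet with the maximal entanglement entropy $\ln(N+1)$ \cite{shiniu,ws2}.

Wu and Shi proposed the orbital excitations as probes of this state \cite{ws}. They linearized Gross-Pitaevskii-like equations whose coefficients are fixed spin correlations, and found that the gap of one branch peaks at the transition. They also found numerically that the fidelity susceptibility grows roughly as $N^4$. Their treatment takes the intraspecies scattering to be spin independent, and the orbital modes do not act back on the spins. A later field theory gave a gap that vanishes at the transition, and left the transition point itself open \cite{ge}.

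Zero-point motion is known to lift accidental degeneracies, an effect called order by disorder \cite{obd}. It has been studied at the Bogoliubov level in spinor gases and their mixtures \cite{spin2,mix}, where it can produce metastability and first-order transitions \cite{phuc,uchino}. For magnets, the resulting gap has been related to the curvature of the zero-point energy \cite{rau}, and finite systems have been described by a rotor moving in that potential \cite{tower}. Bogoliubov theory itself has been proved in the mean-field limit for isolated nondegenerate condensates \cite{bog,ns,mno}. Those theorems do not apply here, because a whole sphere of condensates is degenerate at the transition.

In this paper we keep all orbital modes and let the intraspecies scattering depend on spin. This leaves the form of the giant-spin Hamiltonian unchanged, but it makes the orbital frequencies sensitive to the direction of the spins. We show that this sensitivity changes the nature of the transition. We then obtain the low-lying levels, the width of the transition, the entanglement entropy and the density response of the many-body Hamiltonian, all with controlled errors. The main result is the pair of formulas (\ref{entropy}) and (\ref{response}), which express the entropy through the weights of the orbital lines.

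\section{The Model}

Consider $N$ bosons of each species $\alpha=a,b$ in a periodic box of unit volume, with $\hbar=1$. The box may be a continuum or a finite lattice with nearest-neighbor hopping, in any dimension. Let $w_q$ be the real orthonormal plane waves, with $w_0=1$ and $|w_q|\le\sqrt2$. Their kinetic energies are $e_q^\alpha=e_q/2m_\alpha$, and $T$ is the total kinetic energy. Define
\begin{equation}
n_{\alpha q}=\sum_{i\in\alpha}w_q(\mathbf r_i),\qquad
\mathbf m_{\alpha q}=\sum_{i\in\alpha}w_q(\mathbf r_i)\bm\sigma_i,\qquad
\mathbf M_q=\mathbf m_{aq}+\mathbf m_{bq},
\end{equation}
where $\bm\sigma$ denotes the Pauli matrices. With $n_q=(n_{aq},n_{bq})^T$, the Hamiltonian is
\begin{equation}
H_x=T+\frac1{2N}\sum_q\Big\{n_q^TU_qn_q+J_q\mathbf M_q^2+\epsilon_q(M^z_q)^2
+\xi_q\big[(m^z_{aq})^2-(m^z_{bq})^2\big]\Big\}
+\frac{x}{N^2}\sum_q\gamma_q\,m^z_{aq}m^z_{bq}.
\label{H}
\end{equation}
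The couplings depend only on the wave vector, are independent of $N$, and are absolutely summable over $q$. We take $\gamma_0=1$ and drop the constant $q=0$ density term. We assume that the real symmetric matrices $U_q$ are positive definite, and that
\begin{equation}
J_0>0,\qquad J_q\ge0,\qquad J_q+\epsilon_q\ge0 .
\end{equation}
We also assume that $\sum_q|\xi_q|$ is below a positive constant determined by the other parameters. Thus the anisotropies of the two species may differ, but not by too much.

On a lattice, $q$-independent couplings give contact interactions. Let $\rho$ be the density of each species. Following Ref.~\cite{ws}, let $g_s$, $g_d$ and $g_e$ be the interspecies strengths for equal spins, opposite spins and spin exchange. Let $g_\alpha$ and $g'_\alpha$ be the intraspecies strengths for equal and opposite spins. Since $\mathbf m_\alpha^2=n_\alpha(n_\alpha+2)$ on a site, the contact model equals (\ref{H}) up to a constant, with
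\begin{equation}
\begin{gathered}
J=\tfrac12\rho g_e,\qquad \epsilon\pm\xi=\tfrac12\rho(g_{a,b}-g'_{a,b}),\qquad
x=N\big[\tfrac12\rho(g_s-g_d)-J-\epsilon\big],\\
U_{\alpha\alpha}=\tfrac12\rho(g_\alpha+g'_\alpha)-J,\qquad U_{ab}=\tfrac12\rho(g_s+g_d).
\end{gathered}
\end{equation}
Reference \cite{ws} has $\epsilon=\xi=0$. In the continuum, (\ref{H}) is a finite-range version of the same model.

Let $\mathbf S=\mathbf S_a+\mathbf S_b=\mathbf M_0/2$ be the total spin. As in Ref.~\cite{ws}, we work in the sector $S^z=0$. There the $q=0$ terms reduce to
\begin{equation}
\frac\kappa N\mathbf S^2-xZ^2,\qquad \kappa=2J_0,\qquad Z=\frac{2S_a^z}{N}.
\label{zero}
\end{equation}
This is the giant-spin Hamiltonian. It does not contain $\epsilon$ or $\xi$, and its isotropic point is $x=0$. The spin correlation used in Ref.~\cite{ws} is
\begin{equation}
\lambda_z=-\langle S_a^zS_b^z\rangle/(N^2/4)=\langle Z^2\rangle .
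\end{equation}

We let $N\to\infty$ with $x$ in a fixed compact interval. The constants $c,C>0$ may change from line to line, but they do not depend on $N$, on $x$, or on the choice of ground state. It is convenient to collect $n_{\alpha q}$ and $\mathbf m_{\alpha q}$ into an eight-component vector $\Phi_q$. The $q\ne0$ terms in the braces of (\ref{H}) are then $\Phi_q^TG_q\Phi_q$.

\section{Zero-point energy of the orbital modes}
\label{secV}

Let $\zeta$ be a unit spinor pointing along $\bm\ell$, with $z=\ell_z=\cos\theta$ and $u=z^2$. Condense species $a$ in $\zeta$ and species $b$ in the opposite spinor $\tilde\zeta=(-\bar\zeta_\downarrow,\bar\zeta_\uparrow)$. At $x=0$, all these states have the same mean-field energy.

Let $\varphi_q(\zeta)$ be the part of $\Phi_q/\sqrt N$ that is linear in the $q\ne0$ mode operators, after the condensate operators are replaced by $\sqrt N\zeta$ and $\sqrt N\tilde\zeta$. The Bogoliubov Hamiltonian is
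\begin{equation}
H_2(\zeta)=T+\frac12\sum_{q\ne0}\varphi_q^TG_q\varphi_q .
\end{equation}
It acts on the Fock space $\mathcal F$ of the $q\neq0$ modes.

Choose a frame $(\mathbf t_1,\mathbf t_2,\bm\ell)$ with $\hat{\mathbf z}=\bm\ell\cos\theta-\mathbf t_1\sin\theta$. For each $q$, let $(X_\alpha,P^X_\alpha)$ and $(Y_\alpha,P^Y_\alpha)$ be the quadratures of the modes with spin parallel and opposite to the condensate of species $\alpha$. With suitable phases, the components of $\varphi_q/\sqrt2$ are
\begin{equation}
n_\alpha:\ X_\alpha,\qquad
\mathbf m_a:\ X_a\bm\ell+Y_a\mathbf t_1+P^Y_a\mathbf t_2,\qquad
\mathbf m_b:\ -X_b\bm\ell+Y_b\mathbf t_1-P_b^Y\mathbf t_2 .
\end{equation}
We suppress the index $q$ and put $K=\mathrm{diag}(e^a,e^b)$, $s_\pm=(1,\pm1)^T$ and $Q=(X_a,X_b,Y_a,Y_b)^T$. Each $q$ contributes $\frac12P^TAP+\frac12Q^TBQ-e^a-e^b$ to $H_2$, where
\begin{equation}
\begin{aligned}
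A&=K\oplus(K+2Js_-s_-^T),\\
B&=B_0+2R^T\mathcal ER,\qquad B_0=(K+2U+2Js_-s_-^T)\oplus(K+2Js_+s_+^T),\\
\mathcal E&=\epsilon s_+s_+^T+\xi\,\mathrm{diag}(1,-1),\qquad
RQ=(X_a\cos\theta-Y_a\sin\theta,\,-X_b\cos\theta-Y_b\sin\theta)^T .
\end{aligned}
\label{AB}
\end{equation}
Our assumptions give $ce_q\le A,B,B_0\le Ce_q$. The four squared frequencies $\omega_i^2$ are the eigenvalues of $AB$. The ground energy of $H_2$ is
\begin{equation}
V(u)=\sum_{q\ne0}\Big[\frac12\sum_{i=1}^4\omega_i(q,u)-e_q^a-e_q^b\Big].
\end{equation}

First let $\xi=0$. Then $B-B_0$ has rank one, and hence
\begin{equation}
\frac{\det(\omega^2+AB)}{\det(\omega^2+AB_0)}=d_q(\omega,u)\equiv1+\epsilon\big[u\chi_\parallel+(1-u)\chi_\perp\big],
\label{det}
\end{equation}
with
\begin{equation}
\begin{aligned}
\chi_\parallel&=2s_-^T\big[\omega^2K^{-1}+K+2U+2Js_-s_-^T\big]^{-1}s_-,\\
\chi_\perp&=2s_+^T\big[\omega^2(K+2Js_-s_-^T)^{-1}+K+2Js_+s_+^T\big]^{-1}s_+ .
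\end{aligned}
\end{equation}
Conjugation by $\mathrm{diag}(1,-1)$ turns $s_-$ into $s_+$ in $\chi_\parallel$. The bracket in $\chi_\parallel$ then exceeds the bracket in $\chi_\perp$ by a positive definite matrix, because $U>0$. Therefore
\begin{equation}
0<\chi_\parallel<\chi_\perp\le \frac{Ce_q}{\omega^2+e_q^2},\qquad d_q\ge c .
\end{equation}
The identity $\int_0^\infty\ln[(\omega^2+\omega_1^2)/(\omega^2+\omega_2^2)]\,d\omega=\pi(\omega_1-\omega_2)$ gives
\begin{equation}
V(u)=\mathrm{const}+\sum_{q\ne0}\int_0^\infty\frac{d\omega}{2\pi}\ln d_q,\qquad
V''(u)=-\sum_{q\ne0}\int_0^\infty\frac{d\omega}{2\pi}\,\frac{\epsilon_q^2(\chi_\perp-\chi_\parallel)^2}{d_q^2}.
\label{concave}
\end{equation}
The sums and integrals converge uniformly.

There are thus only two possibilities. If $\epsilon_q=0$ for all $q\ne0$, no orbital frequency depends on the spin direction. Otherwise the frequencies depend on $u$, by (\ref{det}), and $V''<0$ on all of $[0,1]$, whatever the signs of the $\epsilon_q$. From now on we assume the second case.

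For $\xi\ne0$, the ratio in (\ref{det}) is $\det\{1+\mathcal E[u\mathcal X_\parallel+(1-u)\mathcal X_\perp]\}$. Here $\mathcal X_{\parallel,\perp}$ are $2\times2$ matrices, independent of $u$ and $\xi$, with norms at most $Ce_q/(\omega^2+e_q^2)$. So $V$ remains smooth, and $V''$ changes by $O(\sum_q|\xi_q|)$. Strict concavity persists under our smallness assumption.

Define
\begin{equation}
x_c=V(1)-V(0),\qquad c_0=\tfrac12\min|V''|>0 .
\end{equation}
We take $x_c$ to be an interior point of the interval of $x$. Concavity implies $V'(1)<x_c<V'(0)$ and
\begin{equation}
V(u)-xu\ \ge\ (1-u)V(0)+u\,[V(1)-x]+c_0u(1-u).
\label{barrier}
\end{equation}
The minimum of $V(u)-xu$ is at the equator for $x<x_c$ and at the poles for $x>x_c$. At $x=x_c$ a barrier separates the two.

\section{Reduction to a rotor}

We now show that $V$ governs the many-body spectrum. For later use we treat $H=H_x+F(Z)$, where $F$ is a fixed even polynomial. Put
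\begin{equation}
h=-\frac\kappa N\frac{d}{dz}(1-z^2)\frac d{dz}+W(z),\qquad W(z)=V(z^2)-xz^2+F(z),
\end{equation}
acting on $L^2([-1,1],dz/2)$ with the regular (Legendre) boundary conditions. Let $E_j$ and $h_j$, $j=0,1,\dots$, be the ordered eigenvalues of $H$ and $h$, and let $W_*=\min W$. We shall prove that, for each fixed $j$,
\begin{equation}
E_j=h_j+O(N^{-3/4}),\qquad 0\le h_j-W_*\le CN^{-1/2}.
\label{levels}
\end{equation}
The second statement is elementary. As a function on the sphere, $W$ is smooth and has zero gradient at a minimum. It suffices to take $j+1$ trial functions of $\theta$ with disjoint supports, of width $N^{-1/4}$, next to that minimum.

\subsection{Number of excited atoms}

Let $N_+$ count the atoms with $q\ne0$, and let $\mathcal N=N_++1$. For $q\ne0$, each component of $\Phi_q$ is the sum of two terms. The first moves one atom between the condensate and mode $q$. The second, $\Theta_q$, acts only on the excited atoms, conserves $N_+$, and has norm at most $\sqrt2N_+$. Hence $\|\Phi_q\Psi\|\le C\sqrt N\|\mathcal N^{1/2}\Psi\|$.

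The $U$, $J$ and $\epsilon$ terms of (\ref{H}) have a nonnegative sum. The other $q\neq0$ terms are bounded by $C(\sum_q|\xi_q|+1/N)\mathcal N$. Since $T\ge cN_+$,
\begin{equation}
H\ge cT-C,\qquad H\ge c\mathcal N-C .
\label{coercive}
\end{equation}

Let $H\Psi=E\Psi$, and let $\Psi_k$ be the components of $\Psi$ in the eigenspaces of some observable. For a real function $g$ of that observable,
\begin{equation}
\langle g\Psi,(H-E)g\Psi\rangle=-\frac12\sum_{k,k'}(g_k-g_{k'})^2\langle\Psi_k,H\Psi_{k'}\rangle .
\label{ims}
\end{equation}
Take the observable to be $N_+$ and $g=\mathcal N^s$. The off-diagonal blocks of $H$ have $|k-k'|\le2$ and norm at most $C(k+1)$. For $E\le C$, Eqs.~(\ref{coercive}) and (\ref{ims}) give $\langle\mathcal N^{2s+1}\rangle\le C_s\langle\mathcal N^{2s}\rangle$. By induction, every normalized eigenstate of bounded energy satisfies
\begin{equation}
\|\mathcal N^s\Psi\|\le C_s\quad\text{for all }s.
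\label{moments}
\end{equation}

\subsection{The condensate modes}

We represent the four condensate modes by functions on the three-sphere. This is a unitary variant of the rotor mapping for spin-1 condensates \cite{barnett}. Write
\begin{equation}
a_\uparrow=\frac{c_1+ic_2}{\sqrt2},\quad a_\downarrow=\frac{c_3+ic_4}{\sqrt2},\quad
b_\uparrow=-\frac{c_3-ic_4}{\sqrt2},\quad b_\downarrow=\frac{c_1-ic_2}{\sqrt2},
\end{equation}
and $\zeta=(y_1+iy_2,\,y_3+iy_4)$ with $y\in S^3$.

The states of $n_0$ condensate atoms are spanned by $(c^\dagger\!\cdot c^\dagger)^k\,\mathcal Y(c^\dagger)|0\rangle$. Here $\mathcal Y$ is a homogeneous harmonic polynomial of degree $D=n_0-2k$. Different degrees are orthogonal, and the squared norm of such a state is $2^{n_0}k!\,(k+D+1)!\,\|\mathcal Y\|^2_{L^2(S^3)}$, with the normalized measure on $S^3$. Mapping the state to $\mathcal Y$, with this factor removed, is an isometry that commutes with $O(4)$.

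Decompose $y_\mu\mathcal Y=\mathcal Y^++y^2\mathcal Y^-$ into harmonic parts, where $\mathcal Y^-=\partial_\mu\mathcal Y/(2D+2)$. Then
\[
\partial_\mu[(y^2)^k\mathcal Y]=2k(y^2)^{k-1}\mathcal Y^++(2k+2D+2)(y^2)^k\mathcal Y^- .
\]
Inserting the norms gives
\begin{equation}
c_\mu=y_\mu^+\sqrt{n_0-D}+y_\mu^-\sqrt{n_0+D+2},
\label{cmu}
\end{equation}
where $y_\mu^\pm$ are the parts of multiplication by $y_\mu$ that raise and lower $D$. The condensate spin $\mathbf L$ becomes a first-order differential operator, with $\mathbf L^2=\frac D2(\frac D2+1)$.

We apply this map with $n_0=2N-N_+$. A many-body state becomes a function $\Psi(\zeta)$ with values in $\mathcal F$. Let $\mathcal K$ be the space of such functions that are invariant under the two $U(1)$ groups generated by $N_a-N_b$ and $S^z$. The physical space is the range in $\mathcal K$ of the projector $\Pi$ onto $D+N_+\le2N$. The parity condition $D\equiv n_0\pmod 2$ follows from $N_a=N_b$.

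Let $\nu=D+\mathcal N$. We write $O(\nu^r\mathcal N^s)$ for an operator that changes $D$ and $N_+$ by bounded amounts and maps $\Psi$ to a vector of norm at most $C\|\nu^r\mathcal N^s\Psi\|$. Such estimates multiply, and powers of $\mathcal N$ can be moved through them.

By (\ref{cmu}), $a_\sigma=\sqrt N\zeta_\sigma+O(\nu/\sqrt N)$ and $b_\sigma=\sqrt N\tilde\zeta_\sigma+O(\nu/\sqrt N)$, and similarly for the adjoints. On the physical space $\nu\le2N+1$, and therefore
\begin{equation}
Z=z+O(\nu/N),\qquad
\frac{\Phi_q}{\sqrt N}=\varphi_q(\zeta)+\frac{\Theta_q}{\sqrt N}+O(\nu\mathcal N^{1/2}/N).
\label{fields}
\end{equation}
Moreover $\mathbf S^2=\mathbf L^2+O(\nu\mathcal N)$, and the $q\ne0$ part of the $x$ term is $O(\mathcal N/N)$. Substituting in (\ref{H}) and summing over $q$, we obtain on the physical space
\begin{equation}
H=\frac\kappa N\mathbf L^2+W(z)+(H_2-V)+\frac{H_3}{\sqrt N}+O(\nu\mathcal N/N).
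\label{expand}
\end{equation}
Here $H_3=\frac12\sum_{q\ne0}(\varphi_q^TG_q\Theta_q+\Theta_q^TG_q\varphi_q)=O(\mathcal N^{3/2})$. It acts pointwise in $\zeta$ and changes the parity of $N_+$. The expectation value of the remainder in (\ref{expand}) is at most $C\|\nu\Psi\|\|\mathcal N\Psi\|/N$.

\subsection{Upper and lower bounds}

Let $\Omega(\zeta)$ be the normalized ground state of $H_2(\zeta)$, with positive overlap with the Fock vacuum. By (\ref{AB}), it is separated from the other states by a gap of at least $c$.

This state is a product of Gaussian pair states, one for each $q$. The pair matrices have norms uniformly below one. They depend smoothly on $\zeta$ and $G_q/e_q$, and vanish at $G_q=0$. Since $\sum_q\|G_q\|<\infty$, it follows that $\Omega$ and its first two derivatives have bounded moments of $\mathcal N$. The eigenvalue equation then gives $\|T\Omega\|\le C$. Only even values of $N_+$ occur in $\Omega$, and $\Omega$ is invariant under both $U(1)$ groups.

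Consequently each $\Psi\in\mathcal K$ decomposes pointwise as
\begin{equation}
\Psi=f\,\Omega+\Psi^\perp,\qquad f=\langle\Omega,\Psi\rangle_{\mathcal F},
\end{equation}
where $f$ depends only on $z$. On such functions $\frac\kappa N\mathbf L^2+W=h$. The product rule gives
\begin{equation}
\|\mathbf Lf\|\le\|\mathbf L\Psi\|+C\|\Psi\|,\qquad
\|\mathbf L(f\Omega)\|\le\|\mathbf Lf\|+C\|f\| .
\label{leibniz}
\end{equation}
Since $\langle\Omega,H_3\Omega\rangle_{\mathcal F}=0$ by parity,
\begin{equation}
|\langle\Psi,H_3\Psi\rangle|\le C\|\Psi^\perp\|\,\|\mathcal N^{3/2}\Psi\| .
\label{cubic}
\end{equation}

For the upper bound, take a normalized $f$ in the span of the lowest $j+1$ eigenfunctions of $h$, and use the trial state $\Pi f\Omega$. We have $\|\mathbf Lf\|\le CN^{1/4}$, so $\|\nu f\Omega\|\le CN^{1/4}$. The discarded part $\delta=(1-\Pi)f\Omega$ therefore has norm at most $CN^{-3/4}$.

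The projector $\Pi$ commutes with $T$, $\mathcal N$ and $\mathbf L^2$, and $(H_2-V)f\Omega=0$. So the expectation value of $H_2-V$ in the trial state is
\[
\langle\delta,(H_2-V)\delta\rangle\le C\|\delta\|\,\|(T+\mathcal N)f\Omega\|\le CN^{-3/4}.
\]
By (\ref{leibniz}), the first two terms of (\ref{expand}) contribute at most $h_j+CN^{-3/4}$. The cubic term, by (\ref{cubic}), and the remainder are $O(N^{-3/4})$. The min-max principle gives $E_j\le h_j+CN^{-3/4}$.

For the lower bound, take a normalized $\Psi$ in the span of the lowest $j+1$ eigenstates of $H$. It obeys (\ref{moments}). The gap of $H_2$ and (\ref{cubic}) give
\[
\langle H_2-V+N^{-1/2}H_3\rangle\ge c\|\Psi^\perp\|^2-C/N .
\]
Hence
\begin{equation}
CN^{-1/2}\ge\langle H\rangle-W_*\ge\frac\kappa N\|\mathbf L\Psi\|^2+\langle W-W_*\rangle+c\|\Psi^\perp\|^2-\frac CN\big(1+\|\mathbf L\Psi\|\big).
\label{lower}
\end{equation}
It follows that
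\begin{equation}
\|\mathbf L\Psi\|^2\le CN^{1/2},\qquad
\langle W-W_*\rangle\le CN^{-1/2},\qquad
\|\Psi^\perp\|^2\le CN^{-1/2}.
\label{apriori}
\end{equation}
Using these and (\ref{leibniz}) in (\ref{lower}), we find
\[
\langle H\rangle-W_*\ge\langle f,(h-W_*)f\rangle-CN^{-3/4},\qquad \|f\|^2\ge1-CN^{-1/2}.
\]
The functions $f$ span a space of dimension $j+1$. The min-max principle gives $E_j\ge h_j-CN^{-3/4}$, which completes the proof of (\ref{levels}).

\section{Quantum phase transition}

From here on, $E_0(x)$ is the ground energy of $H_x$, and $\Psi$ is any normalized ground state.

For fixed $x\ne x_c$, the standard harmonic approximation \cite{simon} gives the low levels of $h$ up to $o(N^{-1/2})$. For $x<x_c$, the well at the equator is a one-dimensional oscillator. For $x>x_c$, each pole carries a two-dimensional oscillator with zero angular momentum. By (\ref{levels}), the many-body levels are equally spaced singlets in the first case and equally spaced doublets in the second, with spacings
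\begin{equation}
\Delta_-=2\sqrt{\frac{\kappa\,[V'(0)-x]}{N}},\qquad
\Delta_+=4\sqrt{\frac{\kappa\,[x-V'(1)]}{N}},
\label{gaps}
\end{equation}
up to $o(N^{-1/2})$. These have the form of the curvature rule for magnets \cite{rau}. Both decrease as $x$ approaches $x_c$, but $\sqrt N\Delta_\pm$ have nonzero limits there, because $V'(1)<x_c<V'(0)$. For the giant spins alone, the spacing at the transition is of order $1/N$.

We next show that the change between the two regimes is exponentially sharp. There are a constant $b>0$ and a point $x_N=x_c+O(N^{-1/2})$ such that
\begin{equation}
\lambda_z=\begin{cases}O(N^{-1/2}),& x<x_N,\\[2pt]
1-O(N^{-1/2}),& x>x_N+8e^{-b\sqrt N}.\end{cases}
\label{jump}
\end{equation}

Apply (\ref{levels}) with $F=0$ and with $F=-c_0Z^2(1-Z^2)$. By (\ref{barrier}), $W_*$ is the same in both cases. This gives the operator inequality
\begin{equation}
H_x-E_0(x)\ge c_0Z^2(1-Z^2)-CN^{-1/2},
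\label{opineq}
\end{equation}
and in particular
\begin{equation}
\langle Z^2(1-Z^2)\rangle\le CN^{-1/2}.
\label{conc}
\end{equation}

Only the interspecies spin exchange fails to commute with $Z$. It changes $Z$ by $\pm2/N$ and has norm at most $CN$. Following Agmon's method \cite{agmon}, use (\ref{ims}) with
\[
g=e^{a\sqrt N\,d(Z)},\qquad d(Z)=\max\{0,\min(Z^2-\tfrac16,\tfrac56-Z^2)\},\qquad 0<a\le1 .
\]
The right side of (\ref{ims}) is at most $Ca^2\|g\Psi\|^2$. Together with (\ref{opineq}), this gives
\[
\big\langle g\Psi,\big[c_0Z^2(1-Z^2)-CN^{-1/2}-Ca^2\big]g\Psi\big\rangle\le0 .
\]
For small fixed $a$ and large $N$, the bracket exceeds a positive constant wherever $d>0$. Elsewhere $g=1$ and the bracket is bounded. Thus $\|g\Psi\|\le C$, and the weight of $\Psi$ in $\frac14\le Z^2\le\frac34$ is at most $Ce^{-a\sqrt N/6}$.

Let $\Psi_-$ and $\Psi_+$ be the parts of $\Psi$ with $Z^2\le\frac13$ and $Z^2\ge\frac23$. In
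\[
\langle\Psi_\pm,(H_x-E_0)\Psi_\pm\rangle=-\langle\Psi_\pm,H_x(\Psi-\Psi_\pm)\rangle,
\]
only matrix elements across the cut contribute, and these involve the exponentially small region. So for a suitable $b>0$,
\begin{equation}
\langle\Psi_\pm,(H_x-E_0)\Psi_\pm\rangle\le e^{-2b\sqrt N},\qquad
\|\Psi-\Psi_+-\Psi_-\|^2\le e^{-2b\sqrt N}.
\end{equation}

Suppose that $x<x'$, and that ground states $\Psi$ at $x$ and $\Psi'$ at $x'$ have $\|\Psi_+\|^2\ge e^{-b\sqrt N}$ and $\|\Psi'_-\|^2\ge e^{-b\sqrt N}$. After normalization, these two parts have energies within $e^{-b\sqrt N}$ of $E_0(x)$ and $E_0(x')$, respectively. By (\ref{coercive}), they have bounded $\langle\mathcal N\rangle$. We use each as a trial state at the other parameter value. Since $\partial_xH_x=-Z^2+O(\mathcal N/N)$,
\begin{align*}
E_0(x')&\le E_0(x)+e^{-b\sqrt N}-(x'-x)(\tfrac23-C/N),\\
E_0(x)&\le E_0(x')+e^{-b\sqrt N}+(x'-x)(\tfrac13+C/N).
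\end{align*}
Adding these gives $x'-x\le8e^{-b\sqrt N}$.

Define $x_N$ as the infimum of those $x$ at which some ground state has $\|\Psi_+\|^2\ge e^{-b\sqrt N}$. Then $\Psi_+$ is exponentially small for $x<x_N$, and $\Psi_-$ is exponentially small for $x>x_N+8e^{-b\sqrt N}$. With (\ref{conc}), this gives (\ref{jump}).

It remains to locate $x_N$. By (\ref{fields}) and (\ref{apriori}), $\langle z^2\rangle=\lambda_z+O(N^{-3/4})$. Equations (\ref{barrier}) and (\ref{apriori}) then give $(x_c-x)\lambda_z\le CN^{-1/2}$ for $x<x_c$, and $(x-x_c)(1-\lambda_z)\le CN^{-1/2}$ for $x>x_c$. Hence the set defining $x_N$ is nonempty, and $x_N=x_c+O(N^{-1/2})$.

Ground states on opposite sides of the window in (\ref{jump}) have exponentially small overlap. Suppose that the ground state is nondegenerate. This holds for the lattice contact model by the Perron-Frobenius theorem, after the $b$ spins are rotated by $\pi$ about the $z$ axis. The fidelity susceptibility $\chi_F$ obeys $\int\sqrt{\chi_F}\,dx\ge\arccos|\langle\Psi,\Psi'\rangle|$, because the left side is the length of a path from $\Psi$ to $\Psi'$. Therefore
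\begin{equation}
\max_x\chi_F\ge c\,e^{2b\sqrt N},
\end{equation}
in place of the power law of the single-mode model.

\section{Interspecies entanglement}

Let $\mathcal S$ be the von Neumann entropy of species $a$ in the state $\Psi$, including all its spin and orbital degrees of freedom. We shall prove that
\begin{equation}
\mathcal S=\frac{3-\lambda_z}{4}\,\ln N+O(1),
\label{entropy}
\end{equation}
uniformly in $x$, including inside the transition window. Logarithmic entropies from a rotor are familiar for spontaneously broken symmetries \cite{mg}. Here the coefficients reflect the width $N^{-1/4}$ of the two wells.

Let $p_m$ be the probability of $S_a^z=m$, and let $\mathcal H(p)=-\sum_mp_m\ln p_m$. Because $S^z=0$, the reduced state of species $a$ is block diagonal in $m$. Within a block, the occupations of the excited modes determine those of the condensate. The Gibbs variational principle bounds the entropy of a block by its mean kinetic energy plus $\ln\mathrm{Tr}_{\mathcal F}e^{-T}$, which is finite. By (\ref{coercive}),
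\begin{equation}
\mathcal H(p)\le\mathcal S\le\mathcal H(p)+C .
\end{equation}
Put $r_m=N^{-3/4}$ for $|m|\le N/8$, and $r_m=N^{-1/2}$ otherwise. By (\ref{conc}), the probability of $|m|>N/8$ is $\lambda_z+O(N^{-1/2})$. Thus
\begin{equation}
-\sum_mp_m\ln r_m=\frac{3-\lambda_z}4\ln N+o(1).
\label{cross}
\end{equation}

For the upper bound, note that the weights $r_me^{-\sqrt NZ^2(1-Z^2)}$, with $Z=2m/N$, have a bounded sum. Positivity of the relative entropy gives
\[
\mathcal H(p)\le-\sum_mp_m\ln r_m+\sqrt N\langle Z^2(1-Z^2)\rangle+C .
\]
By (\ref{conc}) and (\ref{cross}), this is the required bound.

For the lower bound, we condition on the total spins $j_a$ and $j_b$ of the two species. These commute with $S_a^z$ and $\mathbf S^2$. Let $j=\min(j_a,j_b)$. Since $j\ge N/2-N_+$, the sectors with $j<N/4$ have total probability $O(1/N)$, and their contribution is negligible.

In a remaining sector, let $\tilde p_m$ be the conditional distribution, supported on $|m|\le j$. Let $I$ be the conditional mean of $\mathbf S^2$. Put $\alpha_m=\sqrt{j_a(j_a+1)-m(m+1)}$, and define $\beta_m$ in the same way with $j_b$. In the basis $|m,-m\rangle$, the off-diagonal elements of $\mathbf S^2$ are $\alpha_m\beta_m$. The diagonal elements are
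\[
\tfrac12(\alpha_m^2+\beta_m^2+\alpha_{m-1}^2+\beta_{m-1}^2)\ge\alpha_m\beta_m+\alpha_{m-1}\beta_{m-1}.
\]
With $k_m=\sqrt{(j-m)(j+m+1)}$, we have $\alpha_m\beta_m\ge k_m^2$. Therefore
\begin{equation}
\sum_mk_m^2\big(\sqrt{\tilde p_m}-\sqrt{\tilde p_{m+1}}\big)^2\le I,\qquad
\sum_mk_m|\tilde p_m-\tilde p_{m+1}|\le2\sqrt I,
\label{tv}
\end{equation}
where the second inequality follows from the first by the Cauchy-Schwarz inequality.

Choose $m_*$ with $|m_*|\le j/2$ and $\tilde p_{m_*}\le C/N$. Since $k_m\ge cN$ for $|m|\le j/2$, summing differences from $m_*$ gives
\[
\tilde p_m\le C(1+\sqrt I)/N\qquad\text{for }|m|\le N/8 .
\]
Next write $\tilde p$ as the constant $\tilde p_{m_*}$ plus a sum of step functions, each pointing away from $m_*$. The step between $m$ and $m+1$ has $\ell^2$ norm $\sqrt{j-m}$ for $m\ge m_*$, and $\sqrt{j+m+1}$ for $m<m_*$. Both are at most $Ck_m/\sqrt N$. The triangle inequality and (\ref{tv}) give $\sum_m\tilde p_m^2\le C(1+I)/N$.

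The two estimates imply $\sum_m\tilde p_m^2/r_m\le C(1+I/\sqrt N)$. By Jensen's inequality,
\[
\mathcal H(\tilde p)\ge-\sum_m\tilde p_m\ln r_m-\ln\sum_m\frac{\tilde p_m^2}{r_m}
\ge-\sum_m\tilde p_m\ln r_m-C-\frac I{\sqrt N}.
\]
We now average over the sectors, using the concavity of $\mathcal H$. The average of $I$ is $\langle\mathbf S^2\rangle\le C\sqrt N$, by (\ref{moments}) and (\ref{apriori}). With (\ref{cross}), this proves (\ref{entropy}).

The entropy thus falls from $\frac34\ln N$ to $\frac12\ln N$ across the transition. The single-mode value $\ln(N+1)$ is not approached anywhere in the interval of $x$.

\section{Elementary excitations of the orbital wave functions}

Bragg scattering measures the density response. Fix $q\ne0$, and let $\mathcal O$ be a real linear combination of $n_{aq}/\sqrt N$ and $n_{bq}/\sqrt N$. Let $\varphi$ be the corresponding combination of the components of $\varphi_q$. The many-body and Bogoliubov correlation functions are
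\begin{equation}
\mathcal C_N(t)=\langle\mathcal O\Psi,e^{-it(H_x-E_0)}\mathcal O\Psi\rangle,\qquad
\mathcal C(t;u)=\langle\varphi\Omega,e^{-it(H_2-V)}\varphi\Omega\rangle_{\mathcal F}.
\end{equation}
By (\ref{AB}), the second depends on $\zeta$ only through $u$, and does so continuously. It is a sum of terms $e^{-it\omega_i(q,u)}$. We shall prove that
\begin{equation}
\mathcal C_N(t)=(1-\lambda_z)\,\mathcal C(t;0)+\lambda_z\,\mathcal C(t;1)+o(1),
\label{response}
\end{equation}
uniformly in $x$ and for bounded $t$.

Equations (\ref{moments}), (\ref{fields}) and (\ref{apriori}) give $\|(\mathcal O-\varphi)\Psi\|\to0$. They also give
\[
\|\varphi\Psi^\perp\|^2\le C\|\Psi^\perp\|\,\|\mathcal N\Psi^\perp\|\to0 .
\]
Let $\tilde f$ be the part of $f$ with $D\le N^{3/8}$. Since $\|\mathbf Lf\|\le CN^{1/4}$, we have $\|f-\tilde f\|\le CN^{-1/8}$. Define
\[
\Xi(t)=\tilde f\,e^{-it(H_2-V)}\varphi\,\Omega .
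\]
Then $\|\mathcal O\Psi-\Xi(0)\|\to0$.

The evolved $\varphi$ is linear in the operators of mode $q$, with coefficients smooth in $\zeta$. Hence $\Xi$ has bounded moments of $\mathcal N$, and
\[
\|\mathbf L^2\Xi\|\le CN^{3/4},\qquad\|\nu\mathcal N\,\Xi\|\le CN^{3/8}.
\]
On the range of $1-\Pi$ we have $\nu>2N$. Since $T$ commutes with $\Pi$, both $\|(1-\Pi)\Xi\|$ and $\|[H_2-V,\Pi]\Xi\|$ are at most $C\|\nu\mathcal N\Xi\|/N$, which tends to zero. Also $\|(W-E_0)\Xi\|\to0$, by (\ref{levels}) and (\ref{apriori}).

Every term of (\ref{expand}) is now controlled, and we obtain $\|(i\partial_t-H_x+E_0)\Pi\Xi\|\to0$. Duhamel's formula gives $\|e^{-it(H_x-E_0)}\mathcal O\Psi-\Xi(t)\|\to0$. Therefore
\[
\mathcal C_N(t)=\frac12\int_{-1}^1|f(z)|^2\,\mathcal C(t;z^2)\,dz+o(1).
\]
By (\ref{barrier}) and (\ref{apriori}), the measure $|f|^2dz/2$ concentrates at $z^2=0$ and $z^2=1$. Its mean value of $z^2$ is $\lambda_z+o(1)$. This proves (\ref{response}).

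The two sets of lines in (\ref{response}) are different. At $u=0$ and $u=1$, the variables $X_a,X_b$ decouple from $Y_a,Y_b$ in (\ref{AB}), so the densities excite two of the four modes. Taking the trace of the $X$ block of $AB$, we find for these two modes
\begin{equation}
(\omega_1^2+\omega_2^2)_{u=1}-(\omega_1^2+\omega_2^2)_{u=0}
=2\big[(\epsilon_q+\xi_q)e_q^a+(\epsilon_q-\xi_q)e_q^b\big].
\end{equation}
This jump is independent of $N$, and it is nonzero whenever $|\xi_q|<|\epsilon_q|$.

As an example, take the contact model with equal masses, $g_a=g_b=g$ and $g_a'=g_b'=g'$. Write $e=e^a_q=e^b_q$. The operator $n_{aq}-n_{bq}$ excites a single mode in each phase, with
\begin{equation}
\omega^2=e\,[\,e+2\rho(g'-g_d)\,]\quad(u=0),\qquad
\omega^2=e\,[\,e+2\rho(g-g_d)\,]\quad(u=1).
\end{equation}
The weight of the second line, relative to its Bogoliubov value, tends to $\lambda_z$. By (\ref{entropy}), this weight fixes the coefficient of $\ln N$ in the entanglement entropy.

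\section{Summary}

We have treated the transition of an entangled two-species condensate with all orbital modes included. For equal anisotropies of the two species, either the orbital frequencies are independent of the spin direction, or their zero-point energy is strictly concave in $\cos^2\theta$. The concavity survives a small difference between the two anisotropies.

In the concave case the transition is first order, with an exponentially narrow width and a level spacing of order $N^{-1/2}$ on both sides. Its orbital signature is a finite jump of the Bragg lines. The weights of these lines give $\lambda_z$, and hence the entropy $\frac14(3-\lambda_z)\ln N+O(1)$. The coupling that makes the orbital frequencies a probe also removes the maximal entanglement of the giant-spin model.

The results are asymptotic in $N$ at fixed box size and fixed mean-field couplings. We have not treated the dilute thermodynamic limit, strongly unequal anisotropies, or the optimal value of the constant $b$.

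\end{document}
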